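\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Po}{Po}

\title[Pointwise and optimal decoupling]{Pointwise and optimal decoupling of the Omega function from multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

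\begin{document}

\begin{abstract}
Let $F_n=T_1^{[a_1(n)]}f_1\cdots T_k^{[a_k(n)]}f_k$, where the $T_i$ commute, the $f_i$ are bounded, and the $a_i$ are Hardy field functions of polynomial growth. We prove that for almost every $x$,
\[
\sup_{|G|\le1}\Big|\E_{n\le N}F_n(x)G(\Omega(n))-\E_{n\le N}F_n(x)\cdot\E_{n\le N}G(\Omega(n))\Big|\longrightarrow0 .
\]
For integer polynomials the group may be nilpotent, and the supremum has $L^2$-norm $O((\log\log N)^{-1/2})$. This rate is optimal, and we identify the leading coefficient. The same results hold for $\omega(n)$. They strengthen the decoupling theorem of Guo, Xiao, and Zhang, and they give polynomial corners involving $\Omega$ in all dimensions, as well as Hardy corners in dimension three.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Write $\Omega(n)$ and $\omega(n)$ for the number of prime factors of $n$ with and without multiplicity. By a theorem of Bergelson and Richter \cite{BR}, the orbits of a uniquely ergodic system stay equidistributed when they are read at the times $\Omega(n)$. Charamaras \cite{Ch} and Xiao \cite{X} studied how such orbits interact with linear and polynomial iterates. The case of two transformations sharing one linear iterate is recent.

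\begin{theorem}[Guo--Xiao--Zhang, {\cite[Theorem 1.5]{GXZ}}]\label{thm:GXZ}
If $T_1,T_2,S$ are commuting, invertible and measure preserving on a standard probability space, and $f_1,f_2,g\in L^\infty$, then
\[
\frac1N\sum_{n\le N}T_1^nf_1\,T_2^nf_2\,S^{\Omega(n)}\big(g-\E(g\mid\mathcal I(S))\big)\longrightarrow0\quad\text{in }L^2 .
\]
\end{theorem}

Here $\mathcal I(S)$ is the $\sigma$-algebra of invariant sets. As a consequence, sets of positive upper Banach density in $\N^3$ contain configurations $a,a+ne_1,a+ne_2,a+\Omega(n)e_3$. The proof uses characteristic factors that are special to $\Z^2$-actions, and it gives neither a rate nor pointwise information. Questions 8.2--8.5 of \cite{GXZ} ask about more transformations, polynomial and Hardy iterates, and other additive functions.

Theorem \ref{thm:GXZ} is false with almost everywhere convergence, because Loyd \cite{Lo} showed that the averages of $S^{\Omega(n)}g$ alone can diverge almost everywhere. What may survive is the independence of the two parts of the average.

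\begin{question}\label{q:main}
Are the terms of a multiple ergodic average asymptotically independent of $\Omega(n)$ at almost every point? How fast does the dependence decay?
\end{question}

Several earlier results concern a fixed scalar weight. Frantzikinakis and Host \cite{FH} proved mean convergence of polynomial multiple averages with weights such as $\one_{\Omega(n)\equiv a\ (\mathrm{mod}\ b)}$. Ter\"av\"ainen \cite{Te1} proved pointwise convergence with the M\"obius weight, for polynomial iterates of one transformation and for linear iterates of commuting ones. The weight $g(S^{\Omega(n)}x)$ varies with $x$, so it is not of this kind. For multiple averages of multiplicative actions, see also \cite{CKT}.

\subsection{Main results}
Throughout, $\vt$ is either $\Omega$ or $\omega$, and $L=\log\log N$. Let $T_1,\dots,T_\ell$ be invertible measure-preserving transformations of a probability space $(X,\mu)$, let $|f_1|,\dots,|f_k|\le1$ be measurable, and put
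\[
F_n=\prod_{i=1}^kT_1^{[a_{i1}(n)]}\cdots T_\ell^{[a_{i\ell}(n)]}f_i,\qquad \cA_N=\E_{n\le N}F_n .
\]
We consider two cases.
\begin{itemize}
\item[(P)] The $T_j$ generate a nilpotent group of class at most $c$, and the $a_{ij}$ are integer-valued polynomials of degree at most $d$.
\item[(H)] The $T_j$ commute, and the $a_{ij}$ are regular.
\end{itemize}
We call $a:[1,\infty)\to\R$ \emph{regular} if $a(t)\ll t^C$ for some $C>0$ and, for each $r$, there is a half-line on which $a^{(r)}$ exists and is either identically zero or nowhere zero. Real polynomials and all Hardy field functions of polynomial growth are regular. No independence of the $a_{ij}$ is assumed.

We measure dependence in total variation:
\begin{equation}\label{eq:D}
\begin{split}
D_N(x)&=\sum_{j\ge0}\Big|\frac1N\sum_{n\le N,\ \vt(n)=j}\big(F_n(x)-\cA_N(x)\big)\Big|\\
&=\sup_{|G|\le1}\big|\E_{n\le N}F_n(x)G(\vt(n))-\cA_N(x)\,\E_{n\le N}G(\vt(n))\big|.
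\end{split}
\end{equation}
The supremum is over all $G:\Z\to\C$ bounded by $1$, so $G$ may depend on $x$ and $N$. Our first theorem answers the first half of Question \ref{q:main}. It does not require the averages $\cA_N(x)$ to converge.

\begin{theorem}\label{thm:A}
In both cases \textup{(P)} and \textup{(H)}, $D_N\to0$ almost everywhere and in $L^2(\mu)$.
\end{theorem}

The second theorem gives the exact order in case (P). Let $\mathcal Q$ be the set of primes if $\vt=\omega$, and the set of prime powers if $\vt=\Omega$. The $L^2$-limits $\cA^{(q)}=\lim_N\E_{n\le N}F_{qn}$ exist by Walsh's theorem \cite{Wa}.

\begin{theorem}\label{thm:B}
Assume \textup{(P)}.
\begin{enumerate}
\item We have $\|D_N\|_2\ll_{k,c,d}L^{-1/2}$ for $N\ge3$. Moreover,
\[
\sqrt L\,D_N\longrightarrow\sqrt{\frac2\pi}\;\Big|\sum_{q\in\mathcal Q}\frac{\cA^{(q)}-\cA^{(1)}}q\Big|\quad\text{in }L^2(\mu),
\]
where the series, taken in increasing order, converges in $L^2(\mu)$.
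\item For almost every $x$, $D_N(x)\ll_x\sqrt{(\log L)/L}$ for large $N$.
\item For almost every $x$ and every $t>0$,
\[
\max_{|j-L|\le t\sqrt L}\big|\E_{n\le N,\ \vt(n)=j}F_n(x)-\cA_N(x)\big|\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. The rate in (1) is attained by the rotation on two points. There $F_n=(-1)^nf$ with $|f|=1$, and the series equals $f$ for $\Omega$ and $f/2$ for $\omega$. The bound in (2) is therefore within a factor $\sqrt{\log\log\log N}$ of the truth.

The first corollary contains Theorem \ref{thm:GXZ}. The transformation $S$ no longer has to commute with the others.

\begin{corollary}\label{cor:erg}
Assume \textup{(P)} or \textup{(H)}.
\begin{enumerate}
\item For every measure-preserving $S:X\to X$ and $g\in L^\infty(\mu)$,
\[
\E_{n\le N}F_n\,S^{\vt(n)}\big(g-\E(g\mid\mathcal I(S))\big)\longrightarrow0\quad\text{in }L^2(\mu).
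\]
\item Almost every $x$ has the following property. For every uniquely ergodic system $(Y,\nu,S)$, every $g\in C(Y)$ with $\int g\,d\nu=0$, and every $y\in Y$, we have $\E_{n\le N}F_n(x)\,g(S^{\vt(n)}y)\to0$.
\end{enumerate}
\end{corollary}

The second corollary is combinatorial; $d^*$ denotes upper Banach density.

\begin{corollary}\label{cor:comb}
Let $A\subset\Z^\ell$ satisfy $d^*(A)>0$, and let $Q_1,\dots,Q_m:\Z\to\Z^\ell$ be polynomial maps vanishing at $0$. Suppose that either
\begin{itemize}
\item[(a)] $P_1,\dots,P_k:\Z\to\Z^\ell$ are polynomial maps vanishing at $0$, or
\item[(b)] $k=2$ and $P_i(n)=[h(n)]u_i$, where $u_i\in\Z^\ell$ and $h$ is a Hardy field function of polynomial growth with $|h(t)-\alpha p(t)|/\log t\to\infty$ for all $\alpha\in\R$ and $p\in\Z[t]$.
\end{itemize}
Then
\[
d^*\Big(A\cap\bigcap_{i\le k}\big(A-P_i(n)\big)\cap\bigcap_{i\le m}\big(A-Q_i(\vt(n))\big)\Big)>0
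\]
for a set of $n$ of positive lower density. In case \textup{(a)}, for every sufficiently large $j$ there is also an $n$ with $\vt(n)=j$ and $d^*(A\cap\bigcap_i(A-P_i(n)))>0$.
\end{corollary}

Together the corollaries answer Questions 8.2, 8.3, 8.4 and 8.5(1) of \cite{GXZ} affirmatively.

\subsection{A brief outline of the proofs}
No characteristic factors are used. Call an integer \emph{rough} if it has no prime factor up to $z=(\log N)^B$.

\smallskip\noindent\emph{Replacing a prime by a rough number.}
Uniformly in $m$, the average of $F_{mr}$ over primes $r$ is close in $L^2$ to the average over rough $r$. This is a quantitative form of the comparison method of Frantzikinakis, Host, and Kra \cite{FHK}. For Hardy iterates we follow Koutsogiannis and Tsinas \cite{KT} in passing to short intervals and to a flow.

\smallskip\noindent\emph{Iteration.}
We make this replacement $K$ times, selecting the prime by the classical identity $\log n=\sum_{r\mid n}\Lambda(r)$. The original integer becomes one of $K+1$ factors of a new integer. Given the new integer, the count of large primes in that factor is binomial. It is thus nearly Poisson, with a parameter that hardly depends on the new integer. So only the primes up to $z$ can create dependence. This is the main new step. It is related in spirit to the comparison of primes with almost primes in \cite{BR}.

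\smallskip\noindent\emph{Conclusion.}
A Taylor expansion of the generating function isolates the effect of the small primes. The iteration is deterministic, and the replacement errors are summable along a sufficiently dense sequence of $N$. As in \cite{Te1}, this gives convergence almost everywhere.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:cor} deduces the corollaries. Sections \ref{sec:primes}, \ref{sec:small} and \ref{sec:proof} carry out the three steps above. Section \ref{sec:further} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and prime factor counts}
We write $[t]$, $\{t\}$ and $\|t\|_{\R/\Z}$ for the integer part, the fractional part and the distance to $\Z$. We put $\Cov_N(F,G)=\E_{n\le N}F(n)G(n)-\E_{n\le N}F(n)\,\E_{n\le N}G(n)$. A transformation is identified with the operator $f\mapsto f\circ T$. Some constants are ineffective because of Siegel's theorem.

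For $z\ge2$, let $\cR$ be the set of positive integers without prime factors $\le z$, and let $V=\prod_{p\le z}(1-1/p)\asymp1/\log z$. Every $n$ is uniquely $ab$, where $b\in\cR$ and $a$ is $z$-smooth. Put $\vt_z(n)=\vt(a)$. We use the sieve bound and the Tur\'an--Kubilius inequality in the forms
\begin{equation}\label{eq:standard}
\#\{r\le y:r\in\cR\}\ll1+Vy,\qquad \E_{n\le N}(\vt_z(n)-\log\log z)^2\ll\log\log z ,
\end{equation}
the second for $3\le z\le N$. The Sathe--Selberg theorem gives, for fixed $t$ and uniformly for $|j-L|\le t\sqrt L$,
\begin{equation}\label{eq:llt}
\frac1N\#\{n\le N:\vt(n)=j\}=\frac{1+o(1)}{\sqrt{2\pi L}}\,e^{-(j-L)^2/(2L)} .
\end{equation}
See \cite{Ten} for these facts.

\subsection{Power series}
For a power series $P(u)$, let $\|P\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative, and $\|P\|=P(1)$ if the coefficients are nonnegative. Put $\Po_s(u)=e^{s(u-1)}$. The $j$th coefficient of $(u-1)\Po_s$ is
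\begin{equation}\label{eq:coef}
e^{-s}\frac{s^j}{j!}\Big(\frac js-1\Big).
\end{equation}
Cauchy--Schwarz and the identity $\Po_s=\Po_{s/2}^2$ give
\begin{equation}\label{eq:Po}
\|(u-1)\Po_s\|\le s^{-1/2},\qquad\|(u-1)^2\Po_s\|\le2/s .
\end{equation}
By unimodality and Stirling's formula, as $s\to\infty$,
\begin{equation}\label{eq:Poasym}
\|(u-1)\Po_s\|=2\max_je^{-s}s^j/j!\sim\sqrt{2/(\pi s)} .
\end{equation}
Since $\partial_s\Po_s=(u-1)\Po_s$, we have $\|\Po_{s'}-\Po_s\|\le2|\sqrt{s'}-\sqrt s|\le2|s'-s|/\sqrt s$. Barbour and Hall \cite{BH} proved that $\|(1+p(u-1))^t-\Po_{tp}\|\le2p$ for integers $t\ge0$ and $0\le p\le1$. Hence
\begin{equation}\label{eq:bin}
\|(1+p(u-1))^t-\Po_s\|\le2p+2|tp-s|/\sqrt s .
\end{equation}

\subsection{Gowers norms}
For finitely supported $\phi:\Z\to\C$, put $\phi_h(n)=\phi(n+h)\overline{\phi(n)}$ and
\[
\|\phi\|_{U^1(\Z)}=\Big|\sum_n\phi(n)\Big|,\qquad\|\phi\|_{U^{s+1}(\Z)}^{2^{s+1}}=\sum_h\|\phi_h\|_{U^s(\Z)}^{2^s}.
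\]
For an interval $I$, put $\|\phi\|_{U^s(I)}=\|\phi\one_I\|_{U^s(\Z)}/\|\one_I\|_{U^s(\Z)}$. The denominator is $\asymp_s|I|^{(s+1)/2^s}$. For $\phi$ supported on $I$ we have
\begin{equation}\label{eq:gowers}
\|\phi\|_{U^s(I)}\ll_s\|\phi\|_{U^{s+1}(I)},\qquad\frac1{|I|}\sum_h\|\phi_h\|_{U^s(I)}\ll_s\|\phi\|_{U^{s+1}(I)}^2 .
\end{equation}
The first bound is standard and the second is H\"older's inequality. For $s\ge2$ these are norms, invariant under multiplication by linear phases. Fourier expansion of $\one_J$ therefore gives, for subintervals $J\subset I$,
\begin{equation}\label{eq:restrict}
\|\phi\one_J\|_{U^s(I)}\ll\log(2|I|)\,\|\phi\|_{U^s(I)} .
\end{equation}

Put $\Lambda_z=V^{-1}\one_\cR$, and let $c_0>0$ be a small absolute constant. There is at most one primitive real character $\chi$ of modulus $\le z$ whose $L$-function has a real zero $\beta\ge1-c_0/\log z$. If it exists, put $\widetilde\Lambda_z(n)=\Lambda_z(n)(1-\chi(n)n^{\beta-1})$. Otherwise put $\widetilde\Lambda_z=\Lambda_z$. The following theorem builds on \cite{Leng,LSS,MSTT}.

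\begin{theorem}[Ter\"av\"ainen, {\cite[Theorem 1.1]{Te2}}]\label{thm:Ter}
For $s\ge2$ there is $c_s>0$ such that, if $2\le R^{2/3}\le H\le R$ and $2\le z\le\exp((\log R)^{1/10})$, then
\[
\|\Lambda-\widetilde\Lambda_z\|_{U^s(R,R+H]}\ll_sz^{-2^{-s-2}}+\exp(-(\log R)^{c_s}).
\]
\end{theorem}

\subsection{Polynomial sequences}
Let $G=G_1\supset\dots\supset G_{c+1}=\{e\}$ be the lower central series of a nilpotent group, and put $\partial_hg(n)=g(n+h)g(n)^{-1}$. Call $g:\Z\to G$ a \emph{$d$-polynomial} if $\partial_{h_1}\cdots\partial_{h_j}g$ takes values in $G_{\lceil j/d\rceil}$ for all $j\ge1$ and all $h_1,\dots,h_j$. By the Lazard--Leibman theorem \cite{Le} (see also \cite[Section 6]{GT}), the $d$-polynomials form a shift-invariant group under pointwise multiplication. This group contains the constants, and also $T^{p(n)}$ for $T\in G$ and $p$ integer-valued of degree at most $d$.

We also need Weyl's theorem in quantitative form.

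\begin{theorem}[{\cite[Proposition 4.3]{GT}}]\label{thm:weyl}
Let $P(n)=\sum_{j\le d}\alpha_j\binom nj$ be a real polynomial and $0<\delta<1/2$. Suppose that $|\E_{n\le H}\phi(P(n))-\int\phi|>\delta\|\phi\|_{\mathrm{Lip}}$ for some Lipschitz $\phi:\R/\Z\to\C$. Then there is a positive integer $q\le\delta^{-O_d(1)}$ with $\|q\alpha_j\|_{\R/\Z}\le\delta^{-O_d(1)}H^{-j}$ for $1\le j\le d$.
\end{theorem}

\section{Proving the corollaries assuming Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:cor}

\begin{lemma}\label{lem:along}
Let $(G_j)_{j\ge0}$ be a bounded sequence in a Banach space. If $\E_{h\le H}G_{j+h}\to G_\infty$ uniformly in $j$ as $H\to\infty$, then $\E_{n\le N}G_{\vt(n)}\to G_\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:llt}, the total variation distance between the laws of $\vt(n)$ and $\vt(n)+1$, for $n\le N$, tends to $0$. Hence $\E_{n\le N}G_{\vt(n)}-\E_{n\le N}\E_{h\le H}G_{\vt(n)+h}\to0$ for each $H$. Now let $H\to\infty$.
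\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:erg}]
By \eqref{eq:D}, for any bounded $G$,
\[
|\E_{n\le N}F_n(x)G(\vt(n))|\le D_N(x)\sup|G|+|\E_{n\le N}G(\vt(n))| .
\]
The first term tends to $0$ by Theorem \ref{thm:A}. For the second, apply Lemma \ref{lem:along} in $L^2(\mu)$ for (1) and in $C(Y)$ for (2). Its hypothesis follows from the mean ergodic theorem and from unique ergodicity, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comb}]
The correspondence principle \cite{Fu} provides a measure-preserving $\Z^\ell$-action $T$ and a set $E$ with $\mu(E)>0$ such that $d^*(\bigcap_{v\in\Phi}(A-v))\ge\mu(\bigcap_{v\in\Phi}T^{-v}E)$ for all finite $\Phi\subset\Z^\ell$. Put $F_n=\prod_iT^{P_i(n)}\one_E$ and $G_j=\prod_iT^{Q_i(j)}\one_E$.

Polynomial multiple averages converge in $L^2$ along every sequence of intervals whose lengths tend to infinity \cite{Wa,ZK}. So Lemma \ref{lem:along} applies to $(G_j)$, with a limit $G_\infty\ge0$. Let $E'=E\cap\{G_\infty=0\}$. Then
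\[
\limsup_{N\to\infty}\E_{j\le N}\,\mu\Big(E'\cap\bigcap_iT^{-Q_i(j)}E'\Big)\le\int_{E'}G_\infty\,d\mu=0 .
\]
The polynomial Szemer\'edi theorem \cite{BL} says that the lower limit is positive if $\mu(E')>0$. Thus $G_\infty>0$ almost everywhere on $E$.

In case (a), the same argument shows that $\cA_N$ has a limit $F_\infty$ that is positive almost everywhere on $E$. In case (b), Frantzikinakis and Kuca \cite[Theorem 1.1]{FK} proved that $\cA_N$ converges weakly to the limit $F_\infty$ of $\E_{n\le N}T^{nu_1}\one_E\,T^{nu_2}\one_E$, which has the same property. In both cases Theorem \ref{thm:A} gives
\[
\E_{n\le N}\int_EF_nG_{\vt(n)}\,d\mu=\int_E\cA_N\,\E_{n\le N}G_{\vt(n)}\,d\mu+o(1)\longrightarrow\int_EF_\infty G_\infty\,d\mu>0 .
\]
This proves the first assertion. For the second, take $N=\lceil\exp\exp j\rceil$. By Theorem \ref{thm:B}(3), $\E_{n\le N,\,\vt(n)=j}\int_EF_n\,d\mu$ tends to $\int_EF_\infty\,d\mu>0$ as $j\to\infty$.
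\end{proof}

\section{Replacing primes by rough numbers}\label{sec:primes}

From now on $B\ge2$ is a constant, $N$ is large in terms of $B$, and
\[
z=(\log N)^B,\qquad w=\one_\cR\cdot(\Lambda-V^{-1}).
\]
Note that $|w(r)|\ll\log N$ for $r\le N$. For a sequence $F:\N\to\C$ put
\[
\Delta_F(m)=\frac mN\Big|\sum_{r\le N/m}w(r)F(mr)\Big| .
\]
When $F(n)=F_n(x)$, this is a function of $x$. We aim to show that it is small in $L^2(\mu)$.

\subsection{Three preliminary results}

\begin{lemma}\label{lem:w}
Let $s\ge2$, $A\ge1$ and $B\ge2^{s+2}A$. If $\exp(\sqrt{\log N})\le R\le N$ and $R^{2/3}\le H\le R$, then $\|w\|_{U^s(R,R+H]}\ll_{s,A,B}(\log N)^{-A}$.
\end{lemma}
\begin{proof}
Theorem \ref{thm:Ter} gives this bound for $\Lambda-\widetilde\Lambda_z$. If the zero $\beta$ exists, Siegel's theorem gives $1-\beta\gg_Bz^{-1/(4B)}=(\log N)^{-1/4}$. So on $(R,R+H]$ we have $|\widetilde\Lambda_z-\Lambda_z|\le V^{-1}\exp(-c'(\log N)^{1/4})$ with $c'=c'(B)>0$. Finally, $\Lambda-\Lambda_z-w$ is bounded by $\log z$ and is nonzero at no more than $z$ points of $(R,2R]$. Its norm is therefore $\ll z\log z\cdot H^{-(s+1)/2^s}$, which is negligible.
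\end{proof}

The next estimate is a version of \cite[Lemma 3.5]{FHK}, proved by Bergelson's PET induction \cite{Be}. We need it without an error term and uniformly in the coefficients.

\begin{proposition}\label{prop:pet}
Given $k,c,d$, there are $s\ge2$ and $C$ with the following property. Let $G$ be a nilpotent group of measure-preserving transformations, of class at most $c$. Let $g_1,\dots,g_k:\Z\to G$ be $d$-polynomials and $|f_i|\le1$. Then for every interval $I$ and every $\phi:I\to\C$,
\[
\Big\|\E_{n\in I}\phi(n)\prod_{i\le k}g_i(n)f_i\Big\|_2\le C\|\phi\|_{U^s(I)} .
\]
\end{proposition}
\begin{proof}
Let $\Gamma$ be the group of $d$-polynomials with $g(0)=e$. After replacing $f_i$ by $g_i(0)f_i$ and $g_i$ by $g_ig_i(0)^{-1}$, we may assume $g_i\in\Gamma$. For $g\in\Gamma$ put $g^h(n)=g(n+h)g(h)^{-1}$, so that $g^h\in\Gamma$.

For $1\le i\le c$ and $0\le j\le id$, let $\Gamma_{i,j}$ consist of those $g\in\Gamma$ that take values in $G_i$ and whose image in $G_i/G_{i+1}$ has degree at most $j$. These are normal subgroups, since $G_i/G_{i+1}$ is central in $G/G_{i+1}$. We have $\Gamma_{1,d}=\Gamma$, $\Gamma_{i,0}=\Gamma_{i+1,(i+1)d}$ for $i<c$, and $\Gamma_{c,0}=\{e\}$. If $g\in\Gamma_{i,j}$ with $j\ge1$, then $g^h\in g\Gamma_{i,j-1}$. Relabelling gives a chain of normal subgroups
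\[
\Gamma=\Gamma_1\supset\dots\supset\Gamma_{m+1}=\{e\},\qquad g^h\in g\Gamma_{i+1}\quad(g\in\Gamma_i),
\]
where $m$ depends only on $c$ and $d$.

The \emph{type} of a family is $(t_1,\dots,t_m)$, where $t_i$ is the number of non-identity elements of $\Gamma_i/\Gamma_{i+1}$ that the family represents. We induct on the type in the lexicographic order, for all $k$ at once, with $s$ and $C$ depending only on the type and on $k,c,d$.

A member $g_i\equiv e$ contributes a factor that is bounded by $1$ and independent of $n$, so we drop all such members. If none remain, the norm is at most $\|\phi\|_{U^1(I)}$. Otherwise let $i_0$ be the largest index with $t_{i_0}>0$, and assume that $g_k\in\Gamma_{i_0}$. Extend $\phi$ by zero, expand the square, and apply $g_k(n)^{-1}$ inside each integral. The square of the norm is then at most
\[
\frac1{|I|}\sum_h\Big\|\E_{n\in I}\phi_h(n)\prod_{i\le k}(g_k^{-1}g_i^h)(n)\big(g_i(h)f_i\big)\prod_{i\le k}(g_k^{-1}g_i)(n)\overline{f_i}\Big\|_2 .
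\]
For each $h$, the new family has the same $t_i$ for $i<i_0$, while $t_{i_0}$ drops by one. It has $2k$ members, so only finitely many types can occur. By induction and \eqref{eq:gowers}, there is a single $s'$ for which the display is $\ll|I|^{-1}\sum_h\|\phi_h\|_{U^{s'}(I)}\ll\|\phi\|_{U^{s'+1}(I)}^2$. This closes the induction. Families with $k$ members have finitely many types, so the proposition follows.
\end{proof}

The third result removes rounding errors without any equidistribution hypothesis.

\begin{lemma}\label{lem:round}
Given $d$, there is $C$ with the following property. Let $0<\eta<1/2$ and $b\in C^{d+1}[0,H]$. Suppose that $|b^{(d+1)}|\le\eta H^{-d-1}$ and that $b^{(d+1)}$ is identically zero or nowhere zero. Then there are a set $E$ with $|E|\le10\eta H$, a partition of $\{1,\dots,H\}$ into at most $\eta^{-C}$ intervals $J$, and real polynomials $P_J$ of degree at most $d$, such that
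\[
[b(n)]=[P_J(n)],\qquad\{P_J(n)\}\le1-\eta^C\qquad(n\in J\setminus E).
\]
\end{lemma}
\begin{proof}
The Taylor polynomial $P=\sum_{j\le d}\alpha_j\binom nj$ of $b$ at $0$ satisfies $|b-P|\le\eta$ on $[0,H]$. If $\|P(n)\|_{\R/\Z}\le\eta$ for at most $10\eta H$ values $n\le H$, put these values in $E$ and use one interval with $P_J=P$.

Otherwise apply Theorem \ref{thm:weyl} with $\delta=\eta^2$. As test function take the piecewise linear one that equals $1$ on $[-\eta,\eta]$ and vanishes outside $[-2\eta,2\eta]$. We obtain $q\le\eta^{-O(1)}$. Rounding the numbers $q\alpha_j$ gives an integer-valued polynomial $Q$ of degree at most $d$ such that $\xi=qb-Q$ is bounded by $\eta^{-O(1)}$ on $[0,H]$.

Since $\xi^{(d+1)}=qb^{(d+1)}$, Rolle's theorem splits $[0,H]$ into at most $d+1$ intervals on which $\xi$ is monotone. Hence $\{1,\dots,H\}$ splits into $\eta^{-O(1)}$ intervals $J$ on which $[\xi(n)]$ is a constant $t_J$. On $J$ we have $[qb(n)]=Q(n)+t_J$. So $P_J=(Q+t_J)/q$ satisfies $[P_J(n)]=[b(n)]$ and $\{P_J(n)\}\le1-1/q$. Take $E=\varnothing$.
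\end{proof}

\subsection{The replacement estimate}

\begin{proposition}\label{prop:replace}
The bound $\|\Delta_F(m)\|_2\ll(\log N)^{-3}$ holds in the following situations.
\begin{enumerate}
\item In case \textup{(P)}, if $N/m\ge\exp((\log N)^{2/3})$ and $B\ge B_0(k,c,d)$. The constant depends only on $k,c,d,B$.
\item In case \textup{(H)}, if $\eps>0$ is fixed, $N/m\ge N^\eps$, and $B$ is large in terms of $\eps$ and the $a_{ij}$. The constant does not depend on $m$ or $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $Y=N/m$ and $H=[Y^{3/4}]$. Apart from $O(Y^{9/10})$ integers, which contribute negligibly, $[1,Y]$ is a disjoint union of intervals $I=(R,R+H]$ with integers $R\ge Y^{9/10}$. Lemma \ref{lem:w} applies to each of them. It suffices to bound $\|\E_{r\in I}w(r)F_{mr}\|_2$.

In case (P), the $a_{ij}(mr)$ are integer-valued polynomials in $r$ of degree at most $d$. So Proposition \ref{prop:pet} and Lemma \ref{lem:w} prove (1).

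Consider case (H). If $a$ is regular, then $|a^{(j+1)}|$ is eventually monotone and $a^{(j+1)}$ eventually has one sign. Hence $|a^{(j+1)}(t)|\le\frac2t|a^{(j)}(2t)-a^{(j)}(t/2)|$ for large $t$, and by induction $a^{(j)}(t)\ll_jt^{C-j}$. The functions $b_{ij}(t)=a_{ij}(m(R+t))$ thus satisfy, on $[0,H]$,
\[
H^{d+1}|b_{ij}^{(d+1)}|\ll_dN^C(H/R)^{d+1}\le N^{C-3\eps(d+1)/20}\le N^{-1}
\]
for a suitable $d$ depending only on $C$ and $\eps$. Apply Lemma \ref{lem:round} with $\eta=(\log N)^{-4}$ to every $b_{ij}$, and take the common refinement of the partitions. We obtain $\eta^{-O(1)}$ intervals $J$, a set $E$ of size $O(\eta H)$, and a number $\delta=\eta^{O(1)}$. On each $J$ we obtain polynomials $P_{ij}$ with $[P_{ij}(n)]=[b_{ij}(n)]$ and $\{P_{ij}(n)\}\le1-\delta$ for $n\in J\setminus E$.

Let $\R^\ell$ act on $X\times[0,1)^\ell$, preserving the product measure, by
\[
U_t(x,y)=\big(T_1^{[y_1+t_1]}\cdots T_\ell^{[y_\ell+t_\ell]}x,\ \{y_1+t_1\},\dots,\{y_\ell+t_\ell\}\big).
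\]
Put $\tilde f_i(x,y)=f_i(x)$ and $\widetilde F_n=\prod_iU_{(P_{i1}(n),\dots,P_{i\ell}(n))}\tilde f_i$. For $y\in[0,\delta)^\ell$ and $n\in J\setminus E$ we have $\widetilde F_n(x,y)=F_{m(R+n)}(x)$. Therefore
\[
\Big\|\sum_{n\in J}w(R+n)F_{m(R+n)}\Big\|_2\le\delta^{-\ell/2}\Big\|\sum_{n\in J}w(R+n)\widetilde F_n\Big\|_2+O(|J\cap E|\log N).
\]
Apply Proposition \ref{prop:pet} with $c=1$, use \eqref{eq:restrict}, and sum over $J$. This gives
\[
\|\E_{r\in I}w(r)F_{mr}\|_2\ll\eta\log N+\eta^{-O(1)}(\log N)\|w\|_{U^s(I)} .
\]
Here $s$ and the exponent $O(1)$ depend only on $k,\ell,d$. Lemma \ref{lem:w} with a large $A$ now proves (2).
\end{proof}

\section{Reduction to the small prime factors}\label{sec:small}

This section is purely arithmetic. We take $B$ large enough for Proposition \ref{prop:replace}(1) to apply to the constant sequence $1$. Let $K\in\N$ and $\eps$ satisfy
\begin{equation}\label{eq:range}
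2\le K\le L^3,\qquad(\log N)^{-1/3}\le\eps\le K^{-3}.
\end{equation}
Since $N$ is large in terms of $B$, the implied constants in this section are absolute. Put $(u)_i=u(u+1)\cdots(u+i-1)$ and
\[
\lambda=\log\frac{V\log N}{K+1}=L-O(\log L),\qquad\gamma(u)=\frac{(u)_K}{K!},\qquad\Pi=\gamma\cdot\Po_\lambda .
\]
Then $\|\gamma\|=\|\Pi\|=1$.

\begin{proposition}\label{prop:small}
There are weights $\rho(m)\ge0$, supported on $m\le N^{1-\eps}$ and of total mass $O(K^2)$, such that every $F:\N\to\C$ with $|F|\le1$ satisfies
\[
\Big\|\E_{n\le N}F(n)\big(u^{\vt(n)}-\Pi(u)u^{\vt_z(n)}\big)\Big\|\ll\frac{\log K}{\sqrt K}+K^3\eps+\cE_N(F),
\]
where $\cE_N(F)=\sum_m\rho(m)\Delta_F(m)$.
\end{proposition}

\subsection{Divisor functions on rough numbers}
Let $Z(s)=\prod_{p>z}(1-p^{-s})^{-1}$, and define $\tau_u$ by $Z(s)^u=\sum_b\tau_u(b)b^{-s}$. Thus $\tau_u$ is multiplicative, is supported on $\cR$, and satisfies $\tau_u(p^j)=(u)_j/j!$ for $p>z$. For $i\ge0$, $\tau_{u+i}(b)$ is a polynomial in $u$ with nonnegative coefficients, so its norm is $\tau_{i+1}(b)$. Multiplying $Z^u$ by $Z$, and differentiating $Z^u$, we get
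\begin{equation}\label{eq:conv}
\tau_{u+1}=\tau_u*\one_\cR,\qquad\tau_u\cdot\log=u\,\tau_u*(\Lambda\one_\cR).
\end{equation}
Put $W_v=(eV\log N/v)^v$ and $\kappa_i=i!/(V\log N)^i$. Stirling's formula gives
\begin{equation}\label{eq:kappa}
\kappa_iW_{i+1}\ll\frac{V\log N}{\sqrt{i+1}} .
\end{equation}

\begin{lemma}\label{lem:mean}
For real $1\le v\le2K+2$ and $1\le y\le N$,
\[
\sum_{b\le N}\frac{\tau_v(b)}b\ll W_v,\qquad\sum_{b\le y}\tau_v(b)\ll\frac{vW_v\,y}{\log2y}.
\]
\end{lemma}
\begin{proof}
Put $\sigma=v/\log N$. The first sum is at most $N^\sigma Z(1+\sigma)^v$. We have $\zeta(1+\sigma)\le(1+\sigma)/\sigma$ and $\sum_{p\le z}\log p/(p-1)\ll\log z$, so $Z(1+\sigma)\le V\sigma^{-1}e^{O(\sigma\log z)}$. As $v\sigma\log z\le1$, the first bound follows.

For the second, write $\log2y=\log b+\log(2y/b)$. By \eqref{eq:conv} and Chebyshev's bound,
\[
\log2y\sum_{b\le y}\tau_v(b)\le v\sum_{m\le y}\tau_v(m)\sum_{r\le y/m}\Lambda(r)+2y\sum_{b\le y}\frac{\tau_v(b)}b\ll vW_v\,y.\qedhere
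\]
\end{proof}

\subsection{Two intermediate lemmas}
Fix a $z$-smooth integer $a\le N^\eps$ and put $M=N/a$. For $0\le i\le K$ define
\[
\Sigma_i(u)=\frac{(u)_i}{(V\log N)^i}\sum_{b\le M}\tau_{u+i}(b)F(ab),
\]
and let
\[
\rho_0(m)=\frac1{mV\log N}\sum_{i<K}(i+1)\kappa_i\tau_{i+1}(m).
\]
By Lemma \ref{lem:mean} and \eqref{eq:kappa}, $\sum_{m\le N}\rho_0(m)\ll K^2$. The first lemma performs the $K$ replacements.

\begin{lemma}\label{lem:iterate}
We have
\[
\|\Sigma_0-\Sigma_K\|\ll VM\Big(K^3\eps+\sum_{m:\ am\le N^{1-\eps}}\rho_0(m)\Delta_F(am)\Big).
\]
\end{lemma}
\begin{proof}
Let $i<K$. Writing $\log N=\log(N/b)+\log b$ and using \eqref{eq:conv}, we obtain the exact identity
\begin{multline*}
\Sigma_i-\Sigma_{i+1}=\frac{(u)_i}{(V\log N)^i\log N}\Big(\sum_{b\le M}\tau_{u+i}(b)F(ab)\log\frac Nb\\
+(u+i)\sum_{m\le M}\tau_{u+i}(m)\sum_{r\le M/m}w(r)F(amr)\Big).
\end{multline*}
With $v=i+1$, its norm is at most
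\begin{equation}\label{eq:step}
\frac{\kappa_i}{\log N}\Big(\sum_{b\le M}\tau_v(b)\log\frac Nb+v\sum_{m\le M}\tau_v(m)\Big|\sum_{r\le M/m}w(r)F(amr)\Big|\Big).
\end{equation}
Put $y_0=MN^{-\eps}$, so that $y_0\ge N^{3/4}$. For $b>y_0$ we have $\log(N/b)\le2\eps\log N$. By Lemma \ref{lem:mean}, the first sum in \eqref{eq:step} is $\ll vW_v(\eps M+y_0)\ll\eps vW_vM$.

By \eqref{eq:standard}, $\sum_{r\le y}|w(r)|\ll y+\log z$. Partial summation and Lemma \ref{lem:mean} show that the terms $m>y_0$ contribute to the sum over $m$ at most
\[
\ll\sum_{y_0<m\le M}\tau_v(m)\Big(\frac Mm+\log z\Big)\ll\frac{vW_vM}{\log N}(1+\eps\log N+\log z)\ll\eps vW_vM .
\]
By \eqref{eq:kappa}, these two parts contribute $O(\eps v^{3/2}VM)$ to \eqref{eq:step}. The remaining terms have $am\le N^{1-\eps}$, and their inner sum has absolute value $(M/m)\Delta_F(am)$. Summing over $i<K$ proves the lemma.
\end{proof}

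The second lemma shows that the variable $u$ separates after $K$ steps.

\begin{lemma}\label{lem:thin}
We have $\|\Sigma_K(u)-\Pi(u)\Sigma_K(1)\|\ll VM(\log K)/\sqrt K$.
\end{lemma}
\begin{proof}
Put $v=K+1$. Since $\|\gamma\|=1$, the left side is at most
\begin{equation}\label{eq:thin}
\kappa_K\sum_{b\le M}\|\tau_{u+K}(b)-\tau_v(b)\Po_\lambda\|,
\end{equation}
and the summand is at most $2\tau_v(b)$. Apply Lemma \ref{lem:iterate} to $F\equiv1$ and set $u=1$. Then \eqref{eq:standard}, \eqref{eq:range} and Proposition \ref{prop:replace}(1) give
\begin{equation}\label{eq:mass}
\kappa_K\sum_{b\le M}\tau_v(b)\ll VM .
\end{equation}
We split the $b\in\cR$ in \eqref{eq:thin} into three classes.

\emph{Non-squarefree $b$.} We have $\tau_v(pb)\le v\tau_v(b)$ for primes $p$. So these $b$ contribute
\[
\ll\kappa_Kv^2\sum_{p>z}\frac M{p^2}\sum_{b\le N}\frac{\tau_v(b)}b\ll v^{3/2}VM\frac{\log N}z\ll\frac{VM}{\sqrt v}.
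\]

\emph{Squarefree $b$ with $|\omega(b)-v\lambda|>\sqrt{v\lambda}\log v$.} Let $\sigma=\pm(v\lambda)^{-1/2}$. For squarefree $b$ we have $\tau_v(b)e^{\sigma\omega(b)}=\tau_{ve^\sigma}(b)$, and $1\le ve^\sigma\le2v$. Also
\[
\log\frac{W_{ve^\sigma}}{W_v}=v\lambda(e^\sigma-1)+v\big(e^\sigma(1-\sigma)-1\big)\le v\lambda(\sigma+\sigma^2)=v\lambda\sigma+1 .
\]
Lemma \ref{lem:mean} for both signs of $\sigma$, together with \eqref{eq:kappa}, gives
\[
\kappa_K\sum_{\substack{b\le M\\ b\text{ squarefree}}}\tau_v(b)\exp\Big(\frac{|\omega(b)-v\lambda|}{\sqrt{v\lambda}}\Big)\ll\sqrt v\,VM .
\]
In the present class the exponential exceeds $v$. So the class contributes $O(VM/\sqrt v)$.

\emph{The remaining $b$.} Here
\[
\tau_{u+K}(b)=(u+K)^{\omega(b)}=\tau_v(b)\Big(1+\frac{u-1}v\Big)^{\omega(b)} .
\]
By \eqref{eq:bin}, the summand in \eqref{eq:thin} is at most $\tau_v(b)\big(2/v+2(\log v)/\sqrt v\big)$. Now \eqref{eq:mass} completes the proof.
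\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}
Write $n=ab$ with $a$ being $z$-smooth and $b\in\cR$. Then $u^{\vt(n)}=u^{\vt(a)}u^{\vt(b)}$. Both $u^{\vt(b)}$ and $\tau_u(b)$ have norm $1$, and they are equal unless $p^2\mid n$ for some $p>z$. That happens for at most $O(N/z)$ integers $n\le N$. The mean of $\log a$ over $n\le N$ is $O(\log z)$, so the proportion of $n$ with $a>N^\eps$ is $\ll\log z/(\eps\log N)\ll\eps$. Therefore
\begin{multline*}
\Big\|\E_{n\le N}F(n)\big(u^{\vt(n)}-\Pi(u)u^{\vt_z(n)}\big)\Big\|\\
\le\frac1N\sum_{\substack{a\le N^\eps\\ a\ z\text{-smooth}}}\|\Sigma_0(u)-\Pi(u)\Sigma_0(1)\|+O(\eps).
\end{multline*}
Since $|\Sigma_0(1)-\Sigma_K(1)|\le\|\Sigma_0-\Sigma_K\|$, each summand is at most
\[
2\|\Sigma_0-\Sigma_K\|+\|\Sigma_K(u)-\Pi(u)\Sigma_K(1)\| .
\]
Apply Lemmas \ref{lem:iterate} and \ref{lem:thin}, and note that $VM/N=V/a$ sums to $1$ over all $z$-smooth $a$. The proposition follows with $\rho(am)=(V/a)\rho_0(m)$ for $z$-smooth $a$, $m\in\cR$ and $am\le N^{1-\eps}$.\qed

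\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\subsection{The first-order term}
For each $x$ put
\[
\Xi_N(u)=\E_{n\le N}\big(F_n(x)-\cA_N(x)\big)u^{\vt(n)},\qquad C_N=\Cov_N(F_n(x),\vt_z(n)),
\]
and let $\cE_N$ be the value of $\cE_N(F)$ for $F(n)=F_n(x)$. Then $D_N=\|\Xi_N\|$. By \eqref{eq:standard} and Cauchy--Schwarz,
\begin{equation}\label{eq:Cpoint}
|C_N|\ll\sqrt{\log L},\qquad\E_{n\le N}\vt_z(n)^2\ll(\log L)^2 .
\end{equation}

\begin{lemma}\label{lem:expand}
Under the assumptions of Section \ref{sec:small}, for every $x$,
\[
\|\Xi_N-C_N(u-1)\Po_L\|\ll\frac{(\log L)^2}L+\frac{\log K}{\sqrt K}+K^3\eps+\cE_N .
\]
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:small} to $F_n(x)$ and to the constant $1$. For the constant, $\cE_N(1)\ll\eps$ by Proposition \ref{prop:replace}(1). So, within the stated error, $\Xi_N$ equals $\Pi(u)\,\E_{n\le N}(F_n-\cA_N)u^{\vt_z(n)}$.

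For integers $t\ge0$ we have $u^t=1+t(u-1)+(u-1)^2R_t(u)$ with $\|R_t\|=\binom t2$. The constant term contributes $0$, and the linear term contributes $C_N(u-1)\Pi$. By \eqref{eq:Po} and \eqref{eq:Cpoint}, the last term contributes $O((\log L)^2/L)$.

It remains to replace $\Pi$ by $\Po_L$. We have $\gamma-1=(u-1)\gamma_1$ with $\|\gamma_1\|=\gamma'(1)\ll\log K$. Hence, by \eqref{eq:Po},
\[
\|(u-1)(\Pi-\Po_L)\|\le\|\gamma_1\|\,\|(u-1)^2\Po_\lambda\|+\int_\lambda^L\|(u-1)^2\Po_s\|\,ds\ll\frac{\log L}L .
\]
Multiplying by $|C_N|$ gives an acceptable error.
\end{proof}

In $L^2$, the bound on $C_N$ in \eqref{eq:Cpoint} can be improved.

\begin{lemma}\label{lem:cov}
In case \textup{(P)} we have $\|C_N\|_2\ll_{k,c,d}1$, and $C_N$ converges in $L^2(\mu)$ to $\sum_{q\in\mathcal Q}(\cA^{(q)}-\cA^{(1)})/q$.
\end{lemma}
\begin{proof}
Let $s$ be as in Proposition \ref{prop:pet}. For $2\le y\le z$ put $\phi(n)=\sum_{y<p\le z}(\one_{p\mid n}-1/p)$. We claim that
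\begin{equation}\label{eq:phi}
\|\phi\|_{U^s[1,N]}^{2^s}\ll_s1/y .
\end{equation}
The left side is the average of $\prod_{\iota\in\{0,1\}^s}\phi(n+\iota\cdot h)$ over the $\asymp N^{s+1}$ lattice points $(n,h)$ of a convex polytope of diameter $O_s(N)$. Expand it as a sum over tuples of primes $(p_\iota)$. There are at most $z^{2^s}$ terms, and each has period at most $z^{2^s}$. So we may replace each term by its mean over a period, with total error $O_s(z^{2^{s+1}}/N)\ll1/y$.

By the Chinese remainder theorem, this mean is a product over the distinct primes in the tuple. A prime that occurs once gives the factor $0$. A prime $p$ that occurs at least twice gives a factor $O_s(p^{-2})$, because any two of the forms $n+\iota\cdot h$ are linearly independent modulo $p$. Since $\sum_{p>y}p^{-2}\ll1/y$, this proves \eqref{eq:phi}.

Up to an additive constant, $\vt_z(n)$ equals $\sum_{q\in\mathcal Q,\,q\le y}\one_{q\mid n}+\phi(n)$ plus a nonnegative error. The error comes from the higher prime powers exceeding $y$, and its mean is $O(y^{-1/2})$. Also $|\E_{n\le N}\phi(n)|\le z/N$. Proposition \ref{prop:pet} and \eqref{eq:phi} therefore give
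\[
\Big\|C_N-\sum_{q\in\mathcal Q,\ q\le y}\Cov_N(F_n,\one_{q\mid n})\Big\|_2\ll_{k,c,d}y^{-2^{-s}} .
\]
The choice $y=2$ shows that $\|C_N\|_2\ll1$. For fixed $q$ we have $\Cov_N(F_n,\one_{q\mid n})\to(\cA^{(q)}-\cA^{(1)})/q$ in $L^2$. Letting $N\to\infty$ shows that the partial sums of the series are Cauchy. Letting $y\to\infty$ then identifies the limit of $C_N$.
\end{proof}

\subsection{Completion of the proofs}
We choose the parameters as follows.
\begin{itemize}
\item In case (P), take $K=[L^3]$ and $\eps=(\log N)^{-1/3}$.
\item In case (H), take a fixed $K\ge2$ and $\eps=K^{-4}$.
\end{itemize}
In both cases \eqref{eq:range} holds for large $N$. We then choose $B$ large enough for Proposition \ref{prop:replace}. The weights $\rho$ do not depend on $x$, so Minkowski's inequality gives
\begin{equation}\label{eq:E}
\|\cE_N\|_2\ll K^2(\log N)^{-3}.
\end{equation}
Let $N_i=\lceil e^{\sqrt i}\,\rceil$. By \eqref{eq:E}, the sum of $\|(\log N_i)\cE_{N_i}\|_2^2$ over large $i$ is finite. Hence
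\begin{equation}\label{eq:ae}
\cE_{N_i}(x)=o(1/\log N_i)\quad\text{for almost every }x .
\end{equation}
Moreover $N_{i+1}-N_i\ll N_i/\log N_i$, so for every $x$,
\begin{equation}\label{eq:interp}
\|\Xi_N-\Xi_{N_i}\|\ll1/\log N\qquad(N_i\le N<N_{i+1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
With our parameters, Lemma \ref{lem:expand} reads
\begin{equation}\label{eq:final}
\|\Xi_N-C_N(u-1)\Po_L\|\ll(\log L)^2/L+\cE_N .
\end{equation}
By \eqref{eq:E}, the function $D_N-|C_N|\,\|(u-1)\Po_L\|$ has $L^2$-norm $O((\log L)^2/L)$. Part (1) follows from \eqref{eq:Poasym} and Lemma \ref{lem:cov}.

Now let $x$ satisfy \eqref{eq:ae}. By \eqref{eq:final}, \eqref{eq:Po} and \eqref{eq:Cpoint}, the bound in (2) holds along $(N_i)$. By \eqref{eq:interp} it holds for all large $N$.

For (3), let $|j-L|\le t\sqrt L$. By \eqref{eq:coef}, the $j$th coefficient of $(u-1)\Po_L$ is $O_t(1/L)$. Along $(N_i)$, \eqref{eq:final} and \eqref{eq:Cpoint} then show that the $j$th coefficient of $\Xi_N$ is $O_t((\log L)^2/L)$. Using this with $t+1$ in place of $t$, we extend the bound to all large $N$ by \eqref{eq:interp}. Finally, divide by $N^{-1}\#\{n\le N:\vt(n)=j\}$, which is $\gg_tL^{-1/2}$ by \eqref{eq:llt}.
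\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
As $D_N\le2$, it suffices to prove convergence almost everywhere. Case (P) is contained in Theorem \ref{thm:B}(2). In case (H), combine Lemma \ref{lem:expand} with \eqref{eq:Po}, \eqref{eq:Cpoint}, \eqref{eq:ae} and \eqref{eq:interp}. For almost every $x$ we get
\[
\limsup_{N\to\infty}D_N(x)\ll\frac{\log K}{\sqrt K}+\frac1K ,
\]
with an absolute constant. Since $K$ is arbitrary, the theorem follows.
\end{proof}

\section{Further discussions and directions}\label{sec:further}

Two sharper statements remain unproved. The first concerns the pointwise rate.

\begin{question}
In case \textup{(P)}, is $D_N(x)\ll_x(\log\log N)^{-1/2}$ for almost every $x$?
\end{question}

By \eqref{eq:final}, this is equivalent to $\sup_i|C_{N_i}(x)|<\infty$ almost everywhere. Lemma \ref{lem:cov} controls each scale separately, but we do not have the corresponding maximal inequality.

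\begin{question}
Does the bound $\|D_N\|_2\ll(\log\log N)^{-1/2}$ hold in case \textup{(H)}?
\end{question}

Our proof gives no rate here. The degree of the Taylor polynomials in Proposition \ref{prop:replace}(2) grows as $\eps\to0$, so $\eps$ must stay fixed. Finally, the method uses that $\vt$ takes the same value at every prime. It does not settle Question 8.5(2) of \cite{GXZ} on general completely additive functions.

\end{document}
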